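# The g-vectors of strongly reduced components and the component cluster conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerulli Irelli, Labardini-Fragoso and Schröer proved that the strongly reduced components of a possibly infinite-dimensional basic algebra are determined by their g-vectors, and that they decompose into compatible indecomposable components. We determine which g-vectors occur. We prove that the g-vectors of distinct compatible indecomposable components are positive multiples of distinct members of a basis of $\mathbb Z^n$. We deduce their conjecture that a component cluster has at most $n$ elements, with equality exactly when it is $E$-rigid. We also prove that a wild vector $\theta$ satisfies the sharp bound $e(a\theta,b\theta)\ge ab$, so that no positive multiple of it is tame.

## 1. Introduction

### 1.1. Setting

We follow [CLS]. A *basic algebra* is $\Lambda=\mathbb C\langle\!\langle Q\rangle\!\rangle/I$, where $Q$ is a finite quiver with $n$ vertices, $\mathfrak m$ is the arrow ideal and $I\subseteq\mathfrak m^2$. A *decorated representation* $\mathcal M=(M,\mathbf v)$ consists of a finite-dimensional left module and a vector $\mathbf v\in\mathbb N^n$. One sets
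$$g_\Lambda(\mathcal M)_i=-\dim\operatorname{Hom}(S_i,M)+\dim\operatorname{Ext}^1(S_i,M)+v_i,$$
$$E_\Lambda(\mathcal M,\mathcal N)=\dim\operatorname{Hom}(M,N)+\underline{\dim}\,M\cdot g_\Lambda(\mathcal N).$$

Let $Z,Z'$ be irreducible components of varieties of decorated representations. The generic values of $g_\Lambda(\mathcal M)$, $E_\Lambda(\mathcal M,\mathcal M)$ and $E_\Lambda(\mathcal M,\mathcal N)$ are written $g_\Lambda(Z)$, $E_\Lambda(Z)$ and $E_\Lambda(Z,Z')$. The component $Z$ is *strongly reduced* if $E_\Lambda(Z)$ equals the generic codimension of an orbit in $Z$. Up to duality, such components are also called generically $\tau$-reduced or $\tau$-regular.

Call $Z$ and $Z'$ *compatible* if $E_\Lambda(Z,Z')=E_\Lambda(Z',Z)=0$. A *component cluster* is a maximal set of indecomposable strongly reduced components in which any two distinct members are compatible. It is *$E$-rigid* if $E_\Lambda(Z)=0$ for every member $Z$.

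We also use the language of Derksen and Fei [DF]. Let $A$ be a finite-dimensional basic algebra over an algebraically closed field, with indecomposable projectives $P(1),\dots,P(n)$. Put $[x]_+=\max(x,0)$. For $\theta\in\mathbb Z^n$ let
$$P_\theta^\pm=\bigoplus_v P(v)^{[\pm\theta_v]_+},\qquad V_\theta=\operatorname{Hom}_A(P_\theta^-,P_\theta^+).$$
Put $E(f,f')=\operatorname{Hom}_{K^b(\operatorname{proj}A)}(f,f'[1])$, and let $e(\theta,\eta)$ be its minimal, hence generic, dimension on $V_\theta\times V_\eta$. The vector $\theta$ is

- *tame* if $e(\theta,\theta)=0$, and *wild* otherwise;
- *rigid* if $E(f,f)=0$ for some $f\in V_\theta$;
- *indecomposable* if a general $f\in V_\theta$ is indecomposable.

### 1.2. Previous results

The two main theorems of [CLS] are as follows.

- **Parametrization** [CLS, Theorem 1.2], extending Plamondon [Pl]. The map $Z\mapsto g_\Lambda(Z)$ is injective on strongly reduced components. It is onto $\mathbb Z^n$ if and only if $\overline\Lambda=\mathbb C\langle\!\langle Q\rangle\!\rangle/\overline I$ is finite-dimensional.
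- **Decomposition** [CLS, Theorem 1.3]. The set $\overline{Z_1\oplus\dots\oplus Z_t}$ is a strongly reduced component if and only if the $Z_i$ are strongly reduced and $E_\Lambda(Z_i,Z_j)=0$ for $i\ne j$.

These theorems do not bound the number of distinct summands. Conjecture 6.3 of [CLS] asserts that a component cluster has at most $n$ elements, with equality exactly when it is $E$-rigid. The best previous results that I know are the following.

1. The bound $n$ holds if every member also satisfies $E_\Lambda(Z,Z)=0$ [CLS, Theorem 6.1].
2. Over a finite-dimensional algebra, distinct compatible *rigid* indecomposable vectors are part of a $\mathbb Z$-basis [AIR, Theorems 2.10 and 5.1]; see also [DF].
3. Asai and Iyama [AI] proved that the distinct indecomposable summands of a vector are linearly independent if $A$ is hereditary or all vectors are tame. They also showed that a multiple of a wild indecomposable vector can decompose.
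4. Haerizadeh and Yassemi [HY1] showed that linear independence for all vectors is equivalent to their *non-decreasing condition*. Assuming this condition, they proved the bound $n$ and treated the case of equality for finite-dimensional algebras. They ask whether the condition can fail, and they record as open whether a wild vector can have a tame multiple [HY1, §2]. In [HY2] they show that the summands of all positive multiples of a vector span a simplicial cone.

### 1.3. New results

Let $\Gamma_\Lambda\subseteq\mathbb Z^n$ be the set of generic g-vectors of strongly reduced components. For $g\in\Gamma_\Lambda$, let $Z_g$ be the corresponding component.

**Theorem 1.** *Let $\Lambda$ be any basic algebra with $n$ vertices.*

**(a)** *For $g\in\mathbb Z^n$ the following are equivalent:*

- *(i) $g\in\Gamma_\Lambda$;*
- *(ii) $g=g_\Lambda(\mathcal M)$ for some decorated representation $\mathcal M$;*
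- *(iii) some map of right modules $\bigoplus_i(e_i\Lambda)^{[g_i]_+}\to\bigoplus_i(e_i\Lambda)^{[-g_i]_+}$ has finite-dimensional cokernel.*

**(b)** *Let $Z_1,\dots,Z_r$ be distinct indecomposable strongly reduced components with $E_\Lambda(Z_i,Z_j)=0$ for $i\neq j$. Then $r\le n$, and there are a basis $b_1,\dots,b_n$ of $\mathbb Z^n$ and positive integers $m_i$ with $g_\Lambda(Z_i)=m_ib_i$. Moreover, $m_i=1$ whenever $E_\Lambda(Z_i,Z_i)=0$.*

**(c)** *Every component cluster has at most $n$ elements. It has exactly $n$ elements if and only if it is $E$-rigid.*

**(d)** *Let $g\in\mathbb Z^n$, and let $a,b$ be positive integers with $ag,bg\in\Gamma_\Lambda$. Then either $E_\Lambda(Z_{ag},Z_{bg})\ge ab$, or else $g\in\Gamma_\Lambda$ and $Z_{mg}=\overline{Z_g^{\oplus m}}$ for all $m\ge1$.*

Parts (a) and (b) strengthen the parametrization and decomposition theorems. Part (c) is Conjecture 6.3 of [CLS] in full. Part (a) is the elementary part; applying it to $\overline\Lambda$ and $g=(-1,\dots,-1)$ recovers the surjectivity criterion. The other parts rest on the next theorem, which holds in every characteristic.

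**Theorem 2.** *Let $A$ be a finite-dimensional basic algebra over an algebraically closed field.*

**(a)** *Let $\theta_1,\dots,\theta_r$ be distinct indecomposable vectors with $e(\theta_i,\theta_j)=0$ for $i\ne j$. Then the $r$ vectors $\theta_i/\gcd(\theta_i)$ are linearly independent and extend to a basis of $\mathbb Z^n$. If $r=n$, then every $\theta_i$ is rigid.*

**(b)** *Every tame indecomposable vector $\theta$ is primitive, that is, $\gcd(\theta)=1$.*

**(c)** *If $\theta$ is wild, then $e(a\theta,b\theta)\ge ab$ for all positive integers $a,b$.*

This answers both questions of [HY1]: the non-decreasing condition always holds, and a positive multiple of a wild vector is never tame. In (b), it is immediate from the canonical decomposition that $\theta$ is not a proper multiple of a *tame* vector (cf. [DF, §4]). The point is to exclude multiples of wild vectors.

The statements are sharp. For the 3-Kronecker quiver, let $\theta$ be the class of a presentation of a general module of dimension vector $(1,1)$. Then $e(\theta,\theta)=1$ and $e(a\theta,b\theta)=ab$. All positive multiples of $\theta$ are indecomposable [CLS, §9.4.3], so the factors $m_i$ in Theorem 1(b) cannot be dropped.

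**Methods.** The main tool is the classical fact that an equivariant line bundle on an open subset of a linear representation comes from a character. It is familiar from obstructions to universal families on quiver moduli (cf. [RS]). We apply it to the radical filtration of the endomorphism algebra of the generic presentation. For Theorem 2(b) we use the torsion pairs studied in [AI] to attach a single stable module to a general presentation. These modules form a curve, to which Tsen's theorem applies.

## 2. Presentations

In Sections 2–5, $A$ is as in Theorem 2, the ground field is $k$, and modules are finite-dimensional. We write $\theta(M)=\theta\cdot\underline{\dim}\,M$, and $(-)^\vee$ for the $k$-dual.

A *presentation* is a map $f\colon P_1\to P_0$ of projective modules. Its *class* is $[f]=[P_0]-[P_1]\in\mathbb Z^n$. With commutative squares as morphisms, presentations form a Krull–Schmidt category. If a summand of some $f\in V_\theta$ has class $\eta$, then it is isomorphic to an element of $V_\eta$, and each nonzero coordinate of $\eta$ has the sign of the corresponding coordinate of $\theta$.

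Put $C_f=\operatorname{Coker}f$ and $K_f=\operatorname{Ker}\nu f$, where $\nu$ is the Nakayama functor. Let $H^0(f,M)$ and $H^1(f,M)$ be the kernel and cokernel of
$$\operatorname{Hom}(f,M)\colon \operatorname{Hom}(P_0,M)\to\operatorname{Hom}(P_1,M),$$
and let $h^0,h^1$ be their dimensions. A short exact sequence of modules gives a six-term exact sequence in $H^0$ and $H^1$. In particular, $H^1(f,-)$ is right exact. The following identities are standard:
$$h^0(f,M)-h^1(f,M)=[f](M),\tag{2.1}$$
$$H^0(f,M)=\operatorname{Hom}(C_f,M),\qquad H^1(f,M)^\vee\cong\operatorname{Hom}(M,K_f),\tag{2.2}$$
$$E(f,f')\cong H^1(f,C_{f'})\cong H^0(f',K_f)^\vee.\tag{2.3}$$

If $\theta$ and $\theta'$ have no coordinate of opposite signs, then taking direct sums gives
$$e(\theta+\theta',\eta)\le e(\theta,\eta)+e(\theta',\eta),\qquad e(\eta,\theta+\theta')\le e(\eta,\theta)+e(\eta,\theta').\tag{2.4}$$

Let $R=\operatorname{End}(P_\theta^-)\times\operatorname{End}(P_\theta^+)$. The connected group $G=R^\times$ acts on $V_\theta$ by $(\alpha,\beta)f=\beta f\alpha^{-1}$. The linear map $R\to V_\theta$ given by $(\alpha,\beta)\mapsto\beta f-f\alpha$ has kernel $\operatorname{End}(f)$ and cokernel $E(f,f)$. The stabilizer of $f$ is $\operatorname{End}(f)^\times$. Hence
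$$\dim E(f,f)=\operatorname{codim}_{V_\theta}Gf.\tag{2.5}$$

We use the following theorem ([DF, Theorem 4.4]; see also [Pl, Theorem 2.7] and [AI]).

**Canonical decomposition.** *A general $f\in V_\theta$ is a direct sum of indecomposable presentations whose list of classes is independent of $f$, up to order. A list $\theta_1,\dots,\theta_r$ with sum $\theta$ is this list if and only if every $\theta_i$ is indecomposable and $e(\theta_i,\theta_j)=0$ for $i\neq j$.*

## 3. Unimodularity

### 3.1. Covariant subspaces

Fix $\theta\ne0$, and write $V=V_\theta$ and $P^\pm=P^\pm_\theta$. Let $W_v$ be the part at the vertex $v$ of the top of $P^-\oplus P^+$. It is an $R$-module of dimension $|\theta_v|$. The map $G\to\prod_v\operatorname{GL}(W_v)$ is surjective with unipotent kernel. So every character of $G$ has the form
$$\chi_\delta(\gamma)=\prod_v\det(\gamma|W_v)^{\operatorname{sgn}(\theta_v)\delta_v},\qquad\delta\in\mathbb Z^n.$$

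Let $F=k(V)$, and let $\xi\in V\otimes F$ be the generic point. It is a presentation over $A\otimes F$.

For a finite-dimensional rational $G$-module $W$, identify $W_F=W\otimes F$ with the space of rational maps $V\dashrightarrow W$. Then $\xi$ is the identity map of $V$. There are two actions on $W_F$. The group $G(F)$ acts $F$-linearly, and $G(k)$ acts semilinearly by
$$(\gamma*\phi)(f)=\gamma\,\phi(\gamma^{-1}f).$$
Call an $F$-subspace of $W_F$ *covariant* if it is stable under the action $*$.

**Lemma 3.1.** *Let $N\subseteq W_F$ be covariant. There is $\delta\in\mathbb Z^n$ such that every $u\in\operatorname{Aut}(\xi)\subseteq G(F)$ preserves $N$ and satisfies $\det(u|N)=\chi_\delta(u)$.*

*Proof.* Let $s=\dim_FN$. Then $\bigwedge^sN$ is a covariant line in $(\bigwedge^sW)_F$. The ring $k[V]$ is factorial with unit group $k^\times$. So this line is spanned by a polynomial map $\phi\colon V\to\bigwedge^sW$ whose coordinates have no common factor, and $\phi$ is unique up to $k^\times$.

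The map $\gamma*\phi$ has the same properties, so $\gamma*\phi=\chi(\gamma)\phi$ with $\chi(\gamma)\in k^\times$. Since $k[V]\otimes\bigwedge^sW$ is a rational $G$-module, $\chi$ is an algebraic character, say $\chi_\delta$. Thus
$$\gamma\,\phi(f)=\chi_\delta(\gamma)\,\phi(\gamma f)$$
as morphisms on $G\times V$. Evaluating at the $F$-point $(u,\xi)$ gives $u\,\phi(\xi)=\chi_\delta(u)\phi(\xi)$. Since $\phi(\xi)$ is a Plücker vector of $N$, both assertions follow. ∎

**Corollary 3.2.** *Suppose that the scalars $t\in k^\times\subseteq G$ act on $W$ by $t^{-1}$. Then $\gcd(\theta)$ divides the dimension of every covariant subspace $N\subseteq W_F$.*

*Proof.* Taking $u=t$ gives $t^{-\dim N}=t^{\theta\cdot\delta}$ for all $t\in k^\times$. ∎

The next corollary is a form of the regularity lemma of Ivanyos, Qiao and Subrahmanyam [IQS].

**Corollary 3.3.** *For every $\eta$, the number $\gcd(\theta)$ divides both $e(\theta,\eta)$ and $e(\eta,\theta)$.*

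*Proof.* Let $M$ be a module, and let $(\alpha,\beta)\in G$ act on $W=\operatorname{Hom}(P^+,M)$ by $w\mapsto w\beta^{-1}$. The rational maps $\phi$ with $\phi(f)\circ f=0$ form a covariant subspace of $W_F$. Its dimension is the generic value of $h^0(f,M)$. By Corollary 3.2 and (2.1), $\gcd(\theta)$ divides the generic values of $h^0(f,M)$ and $h^1(f,M)$. Now take $M=C_{f'}$ or $M=K_{f'}$ for a general $f'\in V_\eta$, and use (2.3). ∎

### 3.2. Proof of Theorem 2(a)

Put $\theta=\theta_1+\dots+\theta_r$. This is its canonical decomposition. We use the notation of §3.1 and write $\theta_{i,v}$ for the coordinates of $\theta_i$. Let $\mathcal E=\operatorname{End}(\xi)\subseteq R_F$.

**Step 1. Over $F$, the presentation $\xi$ is a direct sum of indecomposables of classes $\theta_1,\dots,\theta_r$.**

We first work over an algebraic closure $\overline F$. Given nonzero vectors $\eta_1,\dots,\eta_s$, consider the variety of tuples $(f,\epsilon_1,\dots,\epsilon_s)$ with $f\in V$, where the $\epsilon_j$ form a complete set of orthogonal idempotents of $\operatorname{End}(f)$ cutting out summands of classes $\eta_j$. Its projection to $V$ has dense image if and only if $\xi$ lifts to an $\overline F$-point.

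Hence $\xi\otimes\overline F$ has a decomposition with classes $\theta_1,\dots,\theta_r$, and it has no decomposition into more than $r$ nonzero summands. These $r$ summands are therefore indecomposable.

Now let $\zeta$ be an indecomposable summand of $\xi$ over $F$. Let $F'$ be the centre of the residue division algebra of the local algebra $\operatorname{End}(\zeta)$. The isomorphism classes of indecomposable summands of $\zeta\otimes\overline F$ correspond to the simple modules of $\operatorname{End}(\zeta)\otimes_F\overline F$. These correspond in turn to the $F$-embeddings $F'\to\overline F$, which are permuted transitively by $\operatorname{Aut}(\overline F/F)$.

Conjugate presentations have the same class. Since the $\theta_i$ are distinct, $\zeta\otimes\overline F$ is indecomposable. This proves Step 1.

Write $1=\epsilon_1+\dots+\epsilon_r$ for the resulting primitive orthogonal idempotents of $\mathcal E$. The rank of $\epsilon_i$ on $(W_v)_F$ is $|\theta_{i,v}|$. Consequently
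$$\chi_\delta\Big(\sum_jt_j\epsilon_j\Big)=\prod_jt_j^{\theta_j\cdot\delta}\qquad(t_j\in k^\times).\tag{3.1}$$

**Step 2. Covariant ideals.**

Let $J=\operatorname{rad}\mathcal E$. The summands of $\xi$ are pairwise non-isomorphic, so $\mathcal E/J$ is a product of $r$ division algebras. Their identity elements are the images of the $\epsilon_i$. Let $J_i\subseteq\mathcal E$ be the preimage of the $i$-th factor.

Let $G$ act on $R$ by conjugation. The action $*$ on $R_F$ is by ring automorphisms, and it is compatible with the $R_F$-module structure of each $(W_v)_F$. Since $\gamma*\xi=\xi$, it preserves $\mathcal E$, and hence also $J$.

The element $\gamma*\epsilon_i$ is a primitive idempotent of $\mathcal E$, so it is conjugate to some $\epsilon_j$. It has the same rank as $\epsilon_i$ on every $(W_v)_F$. Thus $\theta_j=\theta_i$, and so $j=i$. It follows that each $J_i$ is covariant.

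**Step 3. The lattice.**

Let $L$ be the image of the homomorphism
$$\mathbb Z^n\to\mathbb Z^r,\qquad\delta\mapsto(\theta_1\cdot\delta,\dots,\theta_r\cdot\delta).$$
Fix $v$ and put $X=(W_v)_F$. If $N$ is a covariant $\mathcal E$-submodule of $X$, then Lemma 3.1 and (3.1) give
$$(\dim_F\epsilon_1N,\dots,\dim_F\epsilon_rN)\in L.$$
By subtraction, the same holds for a quotient of two such submodules.

Apply this to $J_iJ^sX/J^{s+1}X$ for $s\ge 0$. On this quotient $\epsilon_i$ acts as the identity and the other $\epsilon_j$ act as zero. The dimensions of these quotients add up to $\dim\epsilon_iX=|\theta_{i,v}|$. Therefore $|\theta_{i,v}|\mathbf e_i\in L$, where $\mathbf e_i$ is the $i$-th standard basis vector of $\mathbb Z^r$.

This holds for all $v$, so $m_i\mathbf e_i\in L$, where $m_i=\gcd(\theta_i)$. Hence the integral map
$$\mathbb Z^n\to\mathbb Z^r,\qquad\delta\mapsto\big((\theta_i/m_i)\cdot\delta\big)_i$$
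is surjective. Equivalently, the $\theta_i/m_i$ are linearly independent and extend to a basis of $\mathbb Z^n$.

**Step 4. The case $r=n$.**

Let $p\in k[V]$ be a nonzero semi-invariant, with $p(\gamma f)=\chi_\delta(\gamma)p(f)$. Since $p(\xi)\ne0$, the character $\chi_\delta$ is trivial on $\operatorname{Aut}(\xi)$. By (3.1), $\theta_j\cdot\delta=0$ for all $j$, so $\delta=0$ by Step 3. Thus $p$ is invariant. The elements $(1,t)\in G$ rescale $V$, so $p$ is constant.

An invariant rational function, written in lowest terms, is a quotient of semi-invariants. Hence $k(V)^G=k$, and $G$ has a dense orbit by Rosenlicht's theorem. By (2.5), a general $f\in V$ satisfies $E(f,f)=0$. So do its summands, and therefore every $\theta_i$ is rigid. ∎

## 4. Tame indecomposable vectors are primitive

We prove Theorem 2(b). A rigid indecomposable vector is part of a basis [AIR, Theorems 2.10 and 5.1]. So throughout this section **$\theta$ is tame, indecomposable and not rigid**. We keep the notation of §3.1.

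### 4.1. Semistable quotients

We recall some standard facts; see [Ki] and [AI, §2.2]. Define three classes of modules:

- $\overline{\mathcal T}$: all quotients $X$ satisfy $\theta(X)\ge0$;
- $\mathcal T$: all nonzero quotients $X$ satisfy $\theta(X)>0$;
- $\overline{\mathcal F}$: all submodules $X$ satisfy $\theta(X)\le0$.

The pair $(\mathcal T,\overline{\mathcal F})$ is a torsion pair. We write $tM$ for the torsion submodule of $M$.

The category $\mathcal W=\overline{\mathcal T}\cap\overline{\mathcal F}$ of semistable modules is closed under kernels, cokernels and extensions. Its simple objects are the *stable* modules, and they have endomorphism ring $k$. In this section, the words *subobject*, *length*, *top*, *socle* and *composition factor* refer to the abelian category $\mathcal W$.

Since $\theta$ is tame and indecomposable, there is a dense open set $U\subseteq V$ such that each $f\in U$ is indecomposable and admits some $f'\in V$ with
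$$E(f,f')=E(f',f)=0.\tag{4.1}$$

**Lemma 4.1.** *For $f\in U$, the module $N_f=C_f/tC_f$ is a nonzero indecomposable object of $\mathcal W$. Every map from $C_f$ to an object of $\mathcal W$ factors through $N_f$, and so has its image in $\mathcal W$.*

*Proof.* Choose $f'$ as in (4.1). By (2.3), $H^1(f',-)$ vanishes on all quotients of $C_f$, and $H^0(f',-)$ vanishes on all submodules of $K_f$. By (2.1), $C_f\in\overline{\mathcal T}$ and $K_f\in\overline{\mathcal F}$. Thus $N_f\in\mathcal W$. Also, every map from $C_f$ to a module in $\overline{\mathcal F}$ factors through $N_f$.

Since $\theta$ is not rigid, $\operatorname{Hom}(C_f,K_f)\cong E(f,f)^\vee$ is nonzero. Hence $N_f\ne0$.

Next, $H^1(f,tC_f)^\vee\cong\operatorname{Hom}(tC_f,K_f)=0$. So $H^0(f,C_f)\to H^0(f,N_f)$ is onto. This says that the ring homomorphism $\operatorname{End}(C_f)\to\operatorname{End}(N_f)$ is onto. By projectivity, $\operatorname{End}(f)\to\operatorname{End}(C_f)$ is onto as well. As $\operatorname{End}(f)$ is local, so is $\operatorname{End}(N_f)$. ∎

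The incidence variety in the next proof is also used by Mousavand and Paquette [MP, §2].

**Lemma 4.2.** *Let $X$ be a module with $\theta(X)=0$, and let $c\geq 1$. The set of $f\in V$ such that $X$ is a quotient of $C_f$ and $h^0(f,X)\ge c$ has codimension at least $c$.*

*Proof.* Consider the pairs $(f,q)$ with $f\in V$ and $q\colon P^+\to X$ a surjection such that $qf=0$. For fixed $q$, the linear map $V\to\operatorname{Hom}(P^-,X)$, $f\mapsto qf$, is onto. So the variety of pairs is empty or has dimension $\dim V+\theta(X)=\dim V$. Its fibre over a point $f$ of the given set is a nonempty open subset of $H^0(f,X)$, and so has dimension at least $c$. ∎

For a stable module $S$ put
$$D_S=\{f\in U: H^0(f,S)\ne0\}.$$
This is the zero set in $U$ of the determinant of the square matrix $\operatorname{Hom}(f,S)$. By Lemma 4.1, $f\in D_S$ if and only if $S$ occurs in the top of $N_f$. Applying Lemma 4.2 to $X=S$ and to $X=S\oplus S'$, we obtain the following.

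- **(D1)** $D_S$ is empty or has pure codimension one. For $f\in U\setminus D_S$, both $H^0(f,S)$ and $H^1(f,S)$ vanish.
- **(D2)** The set $\{f\in U:h^0(f,S)\ge2\}$ has codimension at least two. So does $D_S\cap D_{S'}$ for stable $S'\not\cong S$.
- **(D3)** Each $f\in U$ lies in $D_S$ for at least one, and only finitely many, isomorphism classes of stable modules $S$.

For non-isomorphic stable modules, write $S\rightsquigarrow S'$ if some object of $\mathcal W$ with top $S$ has $S'$ as a composition factor.

**Lemma 4.3.** *If $S\rightsquigarrow S'$, then $E(f',f)\ne0$ for all $(f,f')\in D_S\times D_{S'}$.*

*Proof.* Choose $X$ of minimal length with top $S$ and with $S'$ as a composition factor. No proper quotient of $X$ has the factor $S'$. Hence $X$ has socle $S'$, and $S'$ occurs only once in $X$.

The factor $S$ also occurs only once. Otherwise the maximal subobject $X_0$ of $X$ would have a subobject with top $S$. That subobject would contain the socle $S'$, contrary to minimality.

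The condition $E(f',f)\neq0$ is closed. By (D1) and (D2) we may therefore assume that $f\notin D_T$ for all composition factors $T\not\cong S$ of $X$, and that $f'\notin D_T$ for all composition factors $T\not\cong S'$ of $X$.

Then $H^1(f,X_0)=0$, so a nonzero map $C_f\to S$ lifts to a map $C_f\to X$. The image of the lift is a subobject not contained in $X_0$. So the lift is surjective.

Both $H^0(f',X/S')$ and $H^1(f',X/S')$ vanish, so $H^1(f',X)\cong H^1(f',S')\ne0$. By right exactness, $E(f',f)=H^1(f',C_f)$ is nonzero. ∎

### 4.2. A general presentation has one stable quotient

Let $\mathfrak M$ be the disjoint union of King's moduli varieties of stable modules [Ki], over the finitely many dimension vectors $\mathbf d\le\underline{\dim}\,P^+$. Every stable $S$ with $D_S\neq\varnothing$ is a quotient of $P^+$, and so defines a point $s\in\mathfrak M$. We write $D_s=D_S$.

The set $\{(f,s)\in U\times\mathfrak M:f\in D_s\}$ is constructible, and it has dimension $\dim V$ by (D3). Let $B$ be its image in $\mathfrak M$. By (D1), all fibres over $B$ have dimension $\dim V-1$. Hence
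$$\dim B=1.\tag{4.2}$$

**Proposition 4.4.** *For general $f\in V$, the top of $N_f$ is a single stable module.*

*Proof.* By Chevalley's theorem, the set
$$\mathcal R=\{(s,s')\in B\times B:\ s\ne s',\ E(f',f)\ne0\text{ for all }(f,f')\in D_s\times D_{s'}\}$$
is constructible.

Fix $s\in B$ and choose $f\in D_s$. By (4.1), the set $\{f'\in U:E(f',f)\ne0\}$ is a proper closed subset of $U$. It contains $D_{s'}$ whenever $(s,s')\in\mathcal R$. By (D1) and (D2), these $D_{s'}$ are hypersurfaces, no two of which share a component. So there are only finitely many such $s'$. With (4.2) this gives $\dim\mathcal R\le1$.

By (D2), each of the sets
$$\bigcup_{(s,s')\in\mathcal R}(D_s\cap D_{s'})\qquad\text{and}\qquad\bigcup_{[S]\in B}\{f\in U:h^0(f,S)\ge2\}$$
has dimension at most $1+(\dim V-2)$. Take $f\in U$ outside both. The top of $N=N_f$ is then a sum $S_1\oplus\dots\oplus S_\ell$ of pairwise non-isomorphic stable modules. By Lemma 4.3, no relation $S_i\rightsquigarrow S_j$ holds.

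Let $N_i\subseteq N$ be a minimal subobject whose map to $S_i$ is nonzero. It has top $S_i$, so it has no composition factor $S_j$ with $j\ne i$. The $N_i$ together cover the top of $N$. We therefore have an exact sequence in $\mathcal W$:
$$0\to N'\to N_1\oplus\dots\oplus N_\ell\to N\to0.$$

For each $i$ we have $N'\cap N_i=0$, so $N'$ embeds in $\bigoplus_{j\ne i}N_j$. Thus no $S_i$ is a composition factor of $N'$. By (D1), $H^1(f,N')=0$.

It follows that the projection $C_f\to N$ lifts to $\bigoplus_i N_i$. By Lemma 4.1 the lift factors through $N$, so the sequence splits. The objects $N$ and $N_i$ are indecomposable. By Krull–Schmidt, $N\cong N_i$ for some $i$, and hence $\ell=1$. ∎

### 4.3. A rational normal form

For general $f$, let $s(f)\in B$ be the class of the top of $N_f$. It depends only on the isomorphism class of $f$.

Let $\pi$ be the quotient map from the varieties of stable representations to $\mathfrak M$. In dimension vector $\mathbf d$ it is a principal bundle for $\operatorname{GL}_{\mathbf d}/\mathbb G_m$. This is obtained by restriction from the corresponding fact for the quiver of $A$; see [Ki] and [RS].

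**Proposition 4.5.** *There is a smooth irreducible locally closed curve $B_0\subseteq\mathfrak M$ such that $\pi$ has a section $\sigma$ over $B_0$, and $s$ agrees on a dense open subset of $V$ with a morphism to $B_0$.*

*Proof.* Let $k'$ be the function field of a curve over $k$. Then $H^1(k',\operatorname{GL}_{\mathbf d})$ is trivial by Hilbert's Theorem 90, and $\operatorname{Br}(k')=0$ by Tsen's theorem. So every $\operatorname{GL}_{\mathbf d}/\mathbb G_m$-torsor over $k'$ is trivial.

By (4.2), we can therefore partition $B$ into finitely many points and smooth irreducible locally closed curves over which $\pi$ has a section. The preimages of these pieces under $s$ are constructible, so one of them contains a dense open set $U_1\subseteq U$. By (D1), that piece is not a point. Call it $B_0$, and let $\sigma$ be a section over it.

It remains to show that $s$ is a rational map. On $U_1\times B_0$ consider the regular function
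$$\Delta(f,t)=\det\operatorname{Hom}(f,\sigma(t)).$$
Its zero set $Y$ is the graph of $s$. It has pure dimension $\dim V$ and maps bijectively to $U_1$, so it is irreducible. In characteristic zero it follows that $Y\to U_1$ is birational. In any characteristic the same conclusion holds once we find a point of $Y$ where the derivative $\partial_t\Delta$ along $B_0$ is nonzero, because the projection is étale there.

Fix $t\in s(U_1)$ and put $S=\sigma(t)$. Applying $\sigma$ to a nonzero tangent vector at $t$ gives a deformation of $S$ over $k[\varepsilon]/(\varepsilon^2)$, that is, a self-extension $\widetilde S$ of $S$. This extension does not split. Indeed, a split extension corresponds to a vector tangent to the orbit of $S$, which is killed by $d\pi$, whereas $\pi\sigma$ is the inclusion of $B_0$.

Let $f\in D_S\cap U_1$. By Proposition 4.4, $\operatorname{Hom}(f,S)$ has corank one. So over $k[\varepsilon]/(\varepsilon^2)$, the matrix $\operatorname{Hom}(f,\widetilde S)$ is equivalent to $\operatorname{diag}(1,\dots,1,c\varepsilon)$. Here $c=0$ if and only if $\partial_t\Delta(f,t)=0$.

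Suppose $c=0$. Then $h^0(f,\widetilde S)=2>h^0(f,S)$, so some map $C_f\to\widetilde S$ does not land in the subobject $S$. Its image lies in $\mathcal W$ and the extension is non-split, so this map is surjective. By Lemma 4.2, such $f$ lie in a set of codimension at least two. But $D_S\cap U_1$ has codimension one. Hence $c\ne0$ for some $f\in D_S\cap U_1$, as required. ∎

### 4.4. Proof of Theorem 2(b)

By Proposition 4.5, $S_f=\sigma(s(f))$ is a module structure on a fixed space $k^d$ whose matrices are $G$-invariant rational functions of $f$. By Proposition 4.4, $h^0(f,S_f)=1$ for general $f$.

Let $(\alpha,\beta)\in G$ act on $W=\operatorname{Hom}_k(P^+,k^d)$ by $w\mapsto w\beta^{-1}$. Consider the rational maps $\phi\in W_F$ such that, for general $f$,
$$\phi(f)\colon P^+\to S_f\ \text{ is $A$-linear}\qquad\text{and}\qquad\phi(f)\circ f=0.$$
These are linear equations over $F$, and their solution space has dimension one. It is covariant because $S_{\gamma f}=S_f$. By Corollary 3.2, $\gcd(\theta)$ divides $1$. ∎

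## 5. Multiples of wild vectors

*Proof of Theorem 2(c).* We first show that if $m\theta$ is tame for some $m\ge1$, then $\theta$ is tame.

Write the canonical decomposition as $m\theta=\sum_ic_i\theta_i$, with distinct $\theta_i$ and multiplicities $c_i\geq 1$. For a general pair $(f,f')\in V_{m\theta}\times V_{m\theta}$, both presentations decompose in this way and $E(f,f')=0$. Hence $e(\theta_i,\theta_j)=0$ for all $i,j$, including $i=j$.

By parts (a) and (b), the $\theta_i$ are part of a basis of $\mathbb Z^n$. So $m$ divides every $c_i$. Applying (2.4) to $\theta=\sum_i(c_i/m)\theta_i$ gives $e(\theta,\theta)=0$.

Now let $\theta$ be wild. By what we have just shown and (2.4),
$$0<e(ab\theta,ab\theta)\le ab\cdot e(a\theta,b\theta).$$
So $e(a\theta,b\theta)$ is positive. By Corollary 3.3 it is divisible by $a$ and by $b$. This proves the bound when $a$ and $b$ are coprime.

In general, $\ell ab+1$ is coprime to $b$ for every $\ell\ge1$. The coprime case and (2.4) give
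$$(\ell ab+1)\,b\ \le\ e\big((\ell ab+1)\theta,\,b\theta\big)\ \le\ \ell b\cdot e(a\theta,b\theta)+e(\theta,b\theta).$$
Divide by $\ell b$ and let $\ell\to\infty$. ∎

## 6. Arbitrary basic algebras

### 6.1. Truncation and presentations

Let $\Lambda$ be as in §1.1. For $p\ge2$ put $\Lambda_p=\mathbb C\langle\!\langle Q\rangle\!\rangle/(I+\mathfrak m^p)$ and $A_p=\Lambda_p^{\mathrm{op}}$. For a component $Z$, let $|Z|$ be the dimension of its underlying modules.

**Truncation.** The strongly reduced components with $|Z|<p$ are the same for $\Lambda$ and $\Lambda_p$, and they have the same generic g-vectors and $E$-invariants [CLS, Lemmas 2.2 and 5.6, Proposition 3.5].

Moreover, $g_\Lambda=g_{\Lambda_p}$ and $E_\Lambda=E_{\Lambda_p}$ on all decorated representations annihilated by $\mathfrak m^{p-1}$. Indeed, an extension of a simple module by such a module is annihilated by $\mathfrak m^p$. This applies in particular to modules of dimension less than $p$.

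**Presentations.** Let $\mathcal M=(M,\mathbf v)$ be a decorated representation of $\Lambda_p$. Let $f_{\mathcal M}$ be the direct sum of a minimal projective presentation of the $A_p$-module $M^\vee$ and the presentation $\bigoplus_iP(i)^{v_i}\to0$. It is indecomposable if and only if $\mathcal M$ is. The definitions and (2.1)–(2.3) give
$$[f_{\mathcal M}]=-g_{\Lambda_p}(\mathcal M),\qquad\dim E(f_{\mathcal N},f_{\mathcal M})=E_{\Lambda_p}(\mathcal M,\mathcal N).$$

We use Plamondon's theorem in the following form ([Pl, Theorem 1.2 and §2]; see also [CLS, §5.4] and [BS, §5]).

*For each $g\in\mathbb Z^n$ there is a unique strongly reduced component $Z^p_g$ of $\Lambda_p$ with generic g-vector $g$. Under $\mathcal M\mapsto f_{\mathcal M}$, general points of $Z_g^p$ correspond, up to isomorphism, to general points of $V_{-g}$.*

It has these consequences:

- $Z^p_g$ is indecomposable if and only if $-g$ is indecomposable.
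- $E_{\Lambda_p}(Z^p_g)=0$ if and only if $-g$ is rigid.
- $E_{\Lambda_p}(Z^p_g,Z^p_{g'})=e(-g',-g)$.
- $|Z^p_g|=\min\{\dim C_f:f\in V_{-g}\}$.

### 6.2. Proof of Theorem 1

**(a)** The implication (i)⇒(ii) is clear.

Assume (ii), and choose $p>\dim M$. Then $f_{\mathcal M}$ is a map $P^-_{-g}\oplus P\to P^+_{-g}\oplus P$ for some projective $A_p$-module $P$. A general map between these modules has an invertible component $P\to P$, and its cokernel has dimension at most $\dim M$. Gaussian elimination gives $f\in V_{-g}$ with $\dim C_f<p$.

Lift $f$ to a map of right $\Lambda$-modules as in (iii), with cokernel $C$. Since $C/C\mathfrak m^p=C_f$ has dimension less than $p$, we have $C\mathfrak m^{p-1}=C\mathfrak m^p$. The module $C\mathfrak m^{p-1}$ is finitely generated, because the paths of length $p-1$ generate $\mathfrak m^{p-1}$ as a right ideal. By Nakayama's lemma it is zero. This proves (iii).

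Assume (iii), and choose $p$ larger than the dimension of the cokernel. Reducing modulo $\mathfrak m^p$ gives $|Z^p_g|<p$. So (i) holds by truncation.

**(b)** Choose $p>\max_i|Z_i|$. Over $A_p$, the vectors $\theta_i=-g_\Lambda(Z_i)$ satisfy the hypotheses of Theorem 2(a). If $E_\Lambda(Z_i,Z_i)=0$, then $\theta_i$ is tame. Apply Theorem 2(a) and (b).

**(c)** By (b), a component cluster has at most $n$ elements. If it has $n$ elements, the vectors $\theta_i$ above are rigid by Theorem 2(a). So the cluster is $E$-rigid.

Conversely, let $\{Z_1,\dots,Z_r\}$ be an $E$-rigid component cluster. Each $Z_i$ is the closure of the orbit of an indecomposable $\mathcal M_i$. Their direct sum $\mathcal M=(M,\mathbf v)$ satisfies $E_\Lambda(\mathcal M,\mathcal M)=0$. Choose $p>\dim M$. Then $(M^\vee,\bigoplus_iP(i)^{v_i})$ is a $\tau$-rigid pair over $A_p$.

By [AIR, Proposition 1.2 and Theorem 2.7], this pair is a direct summand of a support $\tau$-tilting pair whose module lies in $\operatorname{Fac}(M^\vee)$. That module is annihilated by $\mathfrak m^{p-1}$. Dualizing gives $n$ pairwise non-isomorphic indecomposable decorated representations $\mathcal N_1,\dots,\mathcal N_n$, which include the $\mathcal M_i$. By truncation,
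$$E_\Lambda(\mathcal N_i,\mathcal N_j)=E_{\Lambda_p}(\mathcal N_i,\mathcal N_j)=0\qquad\text{for all }i,j.$$

The $E$-invariant bounds $\dim\operatorname{Ext}^1$ from above [CLS, §5.1]. So each $\mathcal N_j$ has an open orbit by Voigt's lemma. The closure of this orbit is a component with $E$-invariant zero, and is therefore strongly reduced. These $n$ components are distinct, indecomposable and pairwise compatible. Maximality of the cluster gives $r=n$.

**(d)** Choose $p>\max(|Z_{ag}|,|Z_{bg}|)$. If $-g$ is wild over $A_p$, then Theorem 2(c) gives $E_\Lambda(Z_{ag},Z_{bg})\ge ab$.

Otherwise $Z=Z^p_g$ satisfies $E_{\Lambda_p}(Z,Z)=0$. The decomposition and parametrization theorems for $\Lambda_p$ give $Z_{ag}=\overline{Z^{\oplus a}}$. Hence $|Z|<p$. By truncation, $g\in\Gamma_\Lambda$ and $E_\Lambda(Z_g,Z_g)=0$. The same two theorems for $\Lambda$ give $Z_{mg}=\overline{Z_g^{\oplus m}}$ for all $m\geq 1$. ∎

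### 6.3. An example

By Theorem 1(a), $\Gamma_\Lambda$ is a submonoid of $\mathbb Z^n$ containing $\mathbb N^n$. It need not be saturated or finitely generated.

Let $O=\mathbb C[[x,y,z]]$, with maximal ideal $\mathfrak n$, and let
$$\Lambda=\begin{pmatrix}O&O\\ \mathfrak n&O\end{pmatrix}.$$
This is a basic algebra with two vertices, one arrow in one direction and three in the other. We claim that for $a\ge1$ and $b\ge0$,
$$(b,-a)\in\Gamma_\Lambda\iff b\ge a+2.$$

A map $(e_1\Lambda)^b\to(e_2\Lambda)^a$ is an $a\times b$ matrix over $\mathfrak n$. Its cokernel is finite-dimensional exactly when its $a\times a$ minors generate an $\mathfrak n$-primary ideal. By the classical height bound for ideals of maximal minors, this requires $b-a+1\ge3$. Conversely, take the $a\times(a+2)$ matrix whose rows are the successive shifts of $(x,y,z,0,\dots,0)$. It has rank $a$ at every prime other than $\mathfrak n$, and we may add zero columns. This proves the claim.

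Thus $(4,-2)\in\Gamma_\Lambda$ but $(2,-1)\notin\Gamma_\Lambda$. If $\Gamma_\Lambda$ were finitely generated, its cone would be closed and rational. That cone would contain $(1,-1)=\lim_{a\to\infty}(a+2,-a)/a$. A positive multiple of $(1,-1)$ would then lie in $\Gamma_\Lambda$, contrary to the claim.

## References

- **[AI]** S. Asai, O. Iyama, *Semistable torsion classes and canonical decompositions in Grothendieck groups*, Proc. Lond. Math. Soc. 129 (2024); arXiv:2112.14908.
- **[AIR]** T. Adachi, O. Iyama, I. Reiten, *$\tau$-tilting theory*, Compos. Math. 150 (2014), 415–452.
- **[BS]** G. Bobiński, J. Schröer, *Generically $\tau$-regular irreducible components of module varieties*, arXiv:2502.13709.
- **[CLS]** G. Cerulli Irelli, D. Labardini-Fragoso, J. Schröer, *Caldero-Chapoton algebras*, Trans. Amer. Math. Soc. 367 (2015), 2787–2822; arXiv:1208.3310.
- **[DF]** H. Derksen, J. Fei, *General presentations of algebras*, Adv. Math. 278 (2015), 210–237.
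- **[HY1]** M. Haerizadeh, S. Yassemi, *The non-decreasing condition on g-vectors*, arXiv:2401.07328.
- **[HY2]** M. Haerizadeh, S. Yassemi, *The cones of g-vectors*, arXiv:2501.15822.
- **[IQS]** G. Ivanyos, Y. Qiao, K. V. Subrahmanyam, *Non-commutative Edmonds' problem and matrix semi-invariants*, Comput. Complexity 26 (2017), 717–763.
- **[Ki]** A. D. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. Oxford 45 (1994), 515–530.
- **[MP]** K. Mousavand, C. Paquette, *A proof of the second brick-Brauer–Thrall conjecture for $E$-infinite algebras*, arXiv:2609.31417.
- **[Pl]** P.-G. Plamondon, *Generic bases for cluster algebras from the cluster category*, Int. Math. Res. Not. (2013), no. 10, 2368–2420.
- **[RS]** M. Reineke, S. Schröer, *Brauer groups for quiver moduli*, Algebr. Geom. 4 (2017), 452–471.
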